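\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Lf}{{\boldsymbol L}_f}

\begin{document}
\title[Elementary barriers for boundary blow-up]
{Elementary barriers for boundary blow-up problems of Bieberbach--Rademacher type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C\^{\i}rstea and R\u adulescu on the uniqueness and blow-up rate of the solution of $-\Delta u=au-b(x)f(u)$ in $\Omega$, $u|_{\partial\Omega}=\infty$, where $f$ grows faster than every power and $b\geq 0$ may vanish on $\partial\Omega$. The solution is compared with a quadratic polynomial in the distance to $\partial\Omega$ and with the reciprocal of a quadratic polynomial on a ball. The blow-up profile enters these barriers only as a constant factor, so it is never differentiated. Nothing from Karamata's theory is needed beyond the definitions.
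\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\mathbb R^N$, $N\geq 3$, with smooth boundary, and $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega$. A nonnegative $C^2$ solution of $\Delta u=g(x,u)$ in $\Omega$ is said to be \emph{large} if $u(x)\to\infty$ as $d(x)\to0$.

Such solutions were first examined for $g=e^u$, by Bieberbach \cite{bi} in the plane and by Rademacher \cite{rad} in three dimensions. For a nondecreasing nonlinearity $g=f(u)$, Keller \cite{ke} and Osserman \cite{os} found that their existence is governed by the condition
\begin{equation}\tag{$A_0$}
\int^\infty\Big(\int_0^s f(z)\,dz\Big)^{-1/2}ds<\infty .
\end{equation}
Since the work of Loewner and Nirenberg \cite{ln}, uniqueness has usually been deduced from the fact that all large solutions blow up at the same rate (see, e.g., \cite{bm}).

This note concerns the equation
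\begin{equation}\tag{$P$}
-\Delta u=au-b(x)f(u)\quad\text{in }\Omega .
\end{equation}
Here $a\in\mathbb R$, the weight $b\in C^{0,\mu}(\overline\Omega)$, $0<\mu<1$, is nonnegative, and $f\in C^1[0,\infty)$ satisfies
\begin{equation}\tag{$A_1$}
h(s):=f(s)/s\ \text{ is nonnegative and increasing on }(0,\infty).
\end{equation}
As in \cite{tams}, the set $\Omega_0=\operatorname{int}\{x\in\Omega: b(x)=0\}$ is assumed to be connected (possibly empty) and to satisfy the exterior cone condition, with $\overline\Omega_0\subset\Omega$ and $b>0$ in $\Omega\setminus\overline\Omega_0$. We write $\lambda_{\infty,1}$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega_0$, with the value $\infty$ when $\Omega_0$ is empty. By \cite[Theorem~1.1]{ccm}, under $(A_0)$ and $(A_1)$ a large solution of $(P)$ exists precisely when $a<\lambda_{\infty,1}$.

C\^{\i}rstea and R\u adulescu brought regular variation to the uniqueness problem for $(P)$, first for nonlinearities of power type \cite{cr,aa} and then, in \cite{tams}, for a class containing $e^u-1$, $\sinh u$ and $\exp(e^u)-e$. C\^{\i}rstea treated rapidly varying $f$ by means of extreme value theory \cite{c04}, and also weights vanishing to infinite order \cite{c07}. Another approach derives uniqueness from two-sided bounds through an iteration due to Safonov; see Du \cite{du}, Dong--Kim--Safonov \cite{dks} and Huang--Li--Tian \cite{hlt}. Recent uniqueness criteria under different structural assumptions are given in \cite{lmv,kim}.

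Our aim is to prove the main theorem of \cite{tams}, with its hypotheses and conclusion unchanged, by elementary means. The barriers we use have classical shapes. Comparison on interior balls goes back to \cite{ke,os,ln}. The closest argument known to us is in \cite[Section~4]{dks}, for $f(u)=u^p$ and no weight. There a negative power of $1-|x|^2$ and a positive power of $1-|x|$ determine $u$ up to constant factors, and the iteration then gives uniqueness. We show that, for the nonlinearities of \cite{tams}, barriers of this kind already give the exact rate, so that no iteration is needed.

\section{Framework and main result}

We recall the terminology of regular variation (see \cite{bgt}).

\begin{definition}
A positive measurable function $R$, defined near $\infty$, belongs to $RV_\rho$ if $R(\xi y)/R(y)\to\xi^\rho$ as $y\to\infty$, for every $\xi>0$. It belongs to the subclass $NRV_\rho$ if it is $C^1$ and $yR'(y)/R(y)\to\rho$. Members of $NRV_0$ are called \emph{normalised slowly varying}. We write $R\in NRV_\theta(0+)$ if $y\mapsto R(1/y)$ belongs to $NRV_{-\theta}$.
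\end{definition}

The notation $X\sim Y$ means that $X/Y\to1$, while $X\asymp Y$ means that $X/Y$ eventually stays between two positive constants.

\begin{theorem}[C\^{\i}rstea--R\u adulescu \cite{tams}]\label{main}
Assume $(A_1)$, and let $f\circ\LL\in RV_\rho$ with $\rho>0$, where $\LL\in C^2[A,\infty)$, $\LL(\infty)=\infty$ and $\LL'\in NRV_{-1}$. Assume also that
\begin{equation}\tag{$H$}
b(x)\sim\KK^2(d(x))\ \text{ as }d(x)\to0,\qquad \KK\in NRV_\theta(0+),\quad\theta\geq0,
\end{equation}
with $\KK$ nondecreasing near $0$ in the case $\theta=0$. Then $(P)$ has exactly one large solution $u_a$ for each $a<\lambda_{\infty,1}$, and
\begin{equation}\label{rate}
u_a(x)\sim\LL(\Phi(d(x)))\quad\text{as }d(x)\to0 .
\end{equation}
Here $\Phi(t)$ is determined, for small $t>0$, by
\begin{equation}\label{Phi}
\int_{\Phi(t)}^\infty\frac{[\LL'(y)]^{1/2}}{y^{(\rho+1)/2}\,[\Lf(y)]^{1/2}}\,dy=\int_0^t\KK(s)\,ds,
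\end{equation}
and $\Lf$ is any normalised slowly varying function with $f(\LL(y))\sim y^\rho\Lf(y)$ as $y\to\infty$.
\end{theorem}

Put $m=\LL\circ\Phi$. At distance $t$ from $\partial\Omega$ and at height $M$, the ratio of absorption to diffusion in $(P)$ is measured by $t^2\KK^2(t)h(M)$. Lemma~\ref{profile} below shows that this ratio tends to $0$ for $M=m(t)$, and to $\infty$ for $M=\lambda m(t)$ with any $\lambda>1$. The constants lost by using a crude barrier therefore do not affect the result.

\begin{remark}
The barriers in \cite{tams} are $\LL(\vartheta^\pm\Phi(d\mp\sigma))$, with specially chosen constants $\vartheta^\pm$. Checking them takes Karamata's theorem and the exact asymptotics of $\Phi'$, $\Phi''$ and $\LL''$. Comparing them with $u_a$ takes the limit $\sigma\to0$ and a large solution of a second degenerate problem, on a domain reaching outside $\Omega$. None of these steps occurs below.
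\end{remark}

\section{Auxiliary results}

The hypotheses of Theorem~\ref{main} are in force from now on. By $(A_1)$ we have $f(0)=0$, so $h$ extends continuously to $0$. A nonnegative solution of $(P)$ thus solves the linear equation $\Delta u=(bh(u)-a)u$, whose coefficient is continuous. By the strong maximum principle, large solutions are positive.

For a positive $C^2$ function $v$ we set
\[
Q[v]=\frac{\Delta v}{v}+a-b(x)h(v),
\]
so that $(P)$ reads $Q[u]=0$. The first lemma is the usual comparison principle, proved by the classical device of taking a quotient (cf.\ \cite[Chapter~2]{pw}).

\begin{lemma}\label{comp}
Let $D\subset\Omega$ be open and let $v,V\in C^2(D)$ be positive, with $Q[v]\geq0\geq Q[V]$ in $D$. If $\limsup v/V\leq1$ at every point of $\partial D$, then $v\leq V$ in $D$.
\end{lemma}

\begin{proof}
Let $w=v/V$, and suppose that $G=\{w>\gamma\}$ is nonempty for some $\gamma>1$. Then $\overline G\subset D$ and $w=\gamma$ on $\partial G$. In $G$ we have
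\[
\Delta w+2\,\frac{\nabla V}{V}\cdot\nabla w=w\Big(\frac{\Delta v}{v}-\frac{\Delta V}{V}\Big)\geq w\,b\,[h(v)-h(V)]\geq0 .
\]
The weak maximum principle \cite[Theorem~3.1]{gt} gives $w\leq\gamma$ in $G$, a contradiction.
\end{proof}

The function $\KK$ is nondecreasing near $0$: this is assumed if $\theta=0$, and follows from $t\KK'(t)/\KK(t)\to\theta$ if $\theta>0$. Hence $\frac t2\KK(\frac t2)\leq\int_0^t\KK\leq t\KK(t)$ for small $t$. Since $\KK(\xi t)/\KK(t)\to\xi^\theta$, we have, as $t\to0$,
\begin{equation}\label{K}
\KK(\xi t)\asymp\KK(t)\ \text{ for each fixed }\xi>0,\qquad \int_0^t\KK(s)\,ds\asymp t\KK(t).
\end{equation}

\begin{lemma}\label{profile}
{\rm (i)} There is $s_0>0$ such that $h(\tau s)\geq\frac14\tau^2h(s)>0$ for all $s\geq s_0$ and $\tau\geq1$.

{\rm (ii)} The function $m=\LL\circ\Phi$ is well defined for small $t>0$. As $t\to0$, we have $m(t)\to\infty$ and
\begin{equation}\label{key}
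t^2\KK^2(t)\,h(m(t))\to0,\qquad t^2\KK^2(t)\,h(\lambda m(t))\to\infty\quad\text{for every }\lambda>1 .
\end{equation}
\end{lemma}

\begin{proof}
We work with large $y$, so that $\LL(y)>0$ and $\LL'(y)>0$. Set
\[
\eta(y)=\frac{y\LL'(y)}{\LL(y)},\qquad g(y)=h(\LL(y)).
\]
For every $T>1$ we have $\LL(y)\geq\int_{y/T}^y\LL'$ when $y$ is large, so Fatou's lemma gives
\[
\liminf_{y\to\infty}\frac1{\eta(y)}\geq\liminf_{y\to\infty}\int_{1/T}^1\frac{\LL'(\xi y)}{\LL'(y)}\,d\xi\geq\log T .
\]
Thus $\eta(y)\to0$, and $\LL(\xi y)/\LL(y)=\exp\int_y^{\xi y}\eta(z)\,dz/z\to1$ for all $\xi>0$. It follows that $g=(f\circ\LL)/\LL\in RV_\rho$. Now fix $T$ with $T^\rho>4$. For all large $y$ we have $2\LL(y)\geq\LL(Ty)$, and so
\begin{equation}\label{dbl}
h(2\LL(y))\geq g(Ty)\geq4g(y)>0 .
\end{equation}

(i) By \eqref{dbl}, there is $s_0$ such that $h(2s)\geq4h(s)>0$ for $s\geq s_0$. If $2^j\leq\tau<2^{j+1}$, then $h(\tau s)\geq4^jh(s)\geq\frac14\tau^2h(s)$.

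(ii) For large $r$, let
\[
I(r)=\int_r^\infty\sqrt{\frac{\eta(y)}{g(y)}}\;\frac{dy}{y},\qquad \varepsilon(r)=\sup_{y\geq r}\sqrt{\eta(y)} .
\]
Then $\varepsilon(r)\to0$ as $r\to\infty$. Since $g$ is nondecreasing, \eqref{dbl} gives $g\geq4^jg(r)$ on $[T^jr,T^{j+1}r]$. Summing over $j\geq0$, we obtain
\begin{equation}\label{Iup}
I(r)\leq\frac{2\,\varepsilon(r)\log T}{\sqrt{h(\LL(r))}} .
\end{equation}
In the other direction, use $\sqrt\eta\geq\eta/\varepsilon(r)$ and substitute $z=\LL(y)$, so that $dz/z=\eta\,dy/y$. For $\lambda>1$ this yields
\begin{equation}\label{Ilow}
I(r)\geq\frac1{\varepsilon(r)}\int_{\LL(r)}^{\lambda\LL(r)}\frac{dz}{z\sqrt{h(z)}}\geq\frac{\log\lambda}{\varepsilon(r)\sqrt{h(\lambda\LL(r))}} .
\end{equation}
Because $y^\rho\Lf(y)\sim\LL(y)g(y)$, the integrand on the left of \eqref{Phi} is asymptotic to that of $I$. By \eqref{Iup}, the integral in \eqref{Phi} converges; as a function of its lower limit, it is continuous and decreases strictly to $0$. Hence $\Phi(t)$ is well defined for small $t$, and $\Phi(t)$ and $m(t)$ tend to $\infty$ as $t\to0$. Moreover, $I(\Phi(t))\asymp t\KK(t)$ by \eqref{K}. Taking $r=\Phi(t)$ in \eqref{Iup} and \eqref{Ilow} gives \eqref{key}.
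\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{profile}(i), $f(s)$ grows at least like a positive multiple of $s^3$, so $(A_0)$ holds. Exactly as in \cite{tams}, existence for $a<\lambda_{\infty,1}$ then follows from the theorem of \cite{ccm} stated in the Introduction. (Remark~\ref{exist} gives a direct proof as well.)

Let $u$ be any large solution. By $(H)$ and the smoothness of $\partial\Omega$ (see \cite[Section~14.6]{gt}), there is $\delta>0$ such that $\KK$ is nondecreasing on $(0,\delta)$ and, in $\{d<\delta\}$,
\[
d\in C^2,\qquad|\nabla d|=1,\qquad\Delta d\ \text{is bounded},\qquad\tfrac12\KK^2(d)\leq b\leq2\KK^2(d).
\]
In the next two steps $t>0$ is a small parameter, and $m(t)$ is constant with respect to $x$.

\medskip
\noindent\emph{Step 1: the lower bound.} Fix $\kappa>1$, put $R=\kappa t$, and consider
\[
v(x)=m(t)\Big(1-\frac{d(x)}{R}\Big)^2\quad\text{in the strip }S=\{x\in\Omega: d(x)<R\}.
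\]
Then $0<v\leq m(t)$ and, for small $t$,
\[
\Delta v=\frac{2m(t)}{R^2}\,\big[1-(R-d)\Delta d\big]\geq\frac{m(t)}{R^2}\geq\frac v{R^2}.
\]
Consequently,
\[
R^2Q[v]\geq1-|a|R^2-2R^2\KK^2(R)\,h(m(t))\quad\text{in }S .
\]
By \eqref{K} and \eqref{key}, the right-hand side tends to $1$ as $t\to0$. So $Q[v]\geq0$ for small $t$. Also $v/u\to0$ at $\partial S$, since $u$ blows up on $\partial\Omega$ and $v$ vanishes on $\{d=R\}$. Lemma~\ref{comp} gives $u\geq v$ in $S$. In particular, for all small $t$,
\begin{equation}\label{low}
u\geq(1-1/\kappa)^2\,m(t)\quad\text{on }\{d=t\}.
\end{equation}

\medskip
\noindent\emph{Step 2: the upper bound.} Fix $\lambda>1$. Given $x_0$ with $d(x_0)=t$, consider
\[
V(x)=\frac{\lambda m(t)}{\psi(x)},\qquad\psi(x)=1-\frac{4|x-x_0|^2}{t^2},\qquad\text{in the ball }B=B(x_0,t/2).
\]
Here $0<\psi\leq1$, and
\[
\frac{\Delta V}{V}=-\frac{\Delta\psi}{\psi}+\frac{2|\nabla\psi|^2}{\psi^2}=\frac{8N\psi+32(1-\psi)}{t^2\psi^2}.
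\]
For small $t$ we have $b\geq\frac12\KK^2(t/2)$ in $B$, while Lemma~\ref{profile}(i) gives $h(V)\geq h(\lambda m(t))/(4\psi^2)$. Hence
\[
t^2\psi^2Q[V]\leq8N+32+|a|t^2-\tfrac18\,t^2\KK^2(t/2)\,h(\lambda m(t))\quad\text{in }B .
\]
The right-hand side does not depend on $x_0$, and it tends to $-\infty$ by \eqref{K} and \eqref{key}. So $Q[V]\leq0$ for small $t$. Since $\overline B\subset\Omega$, we have $u/V\to0$ at $\partial B$, and Lemma~\ref{comp} gives $u(x_0)\leq V(x_0)$. Thus, for all small $t$,
\begin{equation}\label{up}
u\leq\lambda\,m(t)\quad\text{on }\{d=t\}.
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} Since $\kappa>1$ and $\lambda>1$ are arbitrary, \eqref{low} and \eqref{up} show that $u(x)\sim m(d(x))$ as $d(x)\to0$. This is \eqref{rate}. If $u_1$ and $u_2$ are large solutions, then $u_1/u_2\to1$ at $\partial\Omega$. Lemma~\ref{comp} with $D=\Omega$ gives both $u_1\leq u_2$ and $u_2\leq u_1$. \qed

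\medskip
The proof is complete, and it does not rely on the two remarks that follow.

\begin{remark}
Condition $(H)$ was needed only up to constants. It suffices that $b\asymp\KK^2(d)$, where $\KK$ is positive and nondecreasing and $\KK(2t)\asymp\KK(t)$.

One can also dispense with $\LL$. Suppose that $(A_1)$ holds and that $f$ varies rapidly, as in \cite{c04}; that is, $f(\lambda s)/f(s)\to\infty$ as $s\to\infty$ for all $\lambda>1$. Then $h(2s)\geq4h(s)$ for large $s$, so Lemma~\ref{profile}(i) remains true. Define $m_0(t)$ by $t^2\KK^2(t)h(m_0(t))=1$; a profile of this type is used in \cite{aa} for regularly varying $f$. For any $\lambda>1$, Step~1 works with $m_0/\lambda$ in place of $m$, and Step~2 works with $m_0$ in place of $m$. The large solution is therefore unique and asymptotic to $m_0(d)$.
\end{remark}

\begin{remark}\label{exist}
The same two barriers, inserted in the standard exhaustion argument, prove existence without appeal to \cite{ccm}. Let $a<\lambda_{\infty,1}$.

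We first find a positive $\varphi\in C^\infty(\Omega)$ with $\Delta\varphi+a\varphi\leq0$ in an open set $U\supset\overline\Omega_0$. If $\Omega_0=\emptyset$, take $\varphi=1$ and $U=\emptyset$. Otherwise, for large $j$, let $\mu_j$ be the first Dirichlet eigenvalue of the domain $G_j=\{x:\operatorname{dist}(x,\Omega_0)<1/j\}\Subset\Omega$. Let $\varphi_j$ be its positive $L^2$-normalised eigenfunction, extended by zero.

Suppose that $\mu_j\leq a$ for all large $j$. A subsequence of $(\varphi_j)$ then converges, weakly in $H^1(\mathbb R^N)$ and strongly in $L^2$, to a function $\zeta$ with $\|\zeta\|_2=1$, $\|\nabla\zeta\|_2^2\leq a$ and $\zeta=0$ a.e.\ outside $\overline\Omega_0$. By the cone condition, the Lebesgue value of $\zeta$ is $0$ at every Lebesgue point outside $\Omega_0$. Now quasi-every point is a Lebesgue point of a function in $H^1(\mathbb R^N)$, and the function belongs to $H^1_0(\Omega_0)$ if its Lebesgue values vanish quasi-everywhere outside $\Omega_0$ \cite[Theorems~6.2.1 and~9.1.3]{ah}. Thus $\zeta\in H_0^1(\Omega_0)$ and $\lambda_{\infty,1}\leq a$, which is false. So $\mu_j>a$ for some large $j$. We take $\varphi=\chi\varphi_j+1-\chi$, where $\chi\in C_c^\infty(G_j)$, $0\leq\chi\leq1$, and $\chi=1$ on a neighbourhood $U$ of $\overline\Omega_0$.

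On any compact set $E\subset\Omega$ we have $Q[M\varphi]\leq0$ for all large constants $M$. Indeed, this holds in $U$ for every $M>0$, while $b$ has a positive lower bound on $E\setminus U$ and $h(\infty)=\infty$. Choose smooth domains $D_n$ with $\{d\geq1/n\}\subset D_n\Subset\Omega$. Monotone iteration between $0$ and a large multiple of $\varphi$ gives a solution $u_n$ of $(P)$ in $D_n$ with $u_n=n$ on $\partial D_n$. It is positive by the strong maximum principle.

Fix a small $t$ and let $n>\max\{2/t,m(t)\}$. Step~2 with $\lambda=2$ applies to $u_n$ and gives $u_n\leq2m(t)$ on $\{d=t\}$. By Lemma~\ref{comp}, $u_n\leq M\varphi$ in $\{d>t\}$, with $M$ independent of $n$. Next, the function $v$ of Step~1 with $\kappa=2$ satisfies $v\leq n=u_n$ on $S\cap\partial D_n$. Lemma~\ref{comp} in $S\cap D_n$ therefore gives $u_n\geq m(t)/4$ on $\{d=t\}$. By interior elliptic estimates, a subsequence of $(u_n)$ converges in $C^2_{\rm loc}(\Omega)$ to a nonnegative solution $u$ of $(P)$. Since $u\geq m(d)/4$ near $\partial\Omega$, this solution is large.
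\end{remark}

\end{document}
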